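\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{Invariance of the Chen--Khovanov complexes\\ via kernels of dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mo}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\oT}{\overline{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nbr}[1]{[\![#1]\!]}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\maketitle
\baselineskip 14pt

\tableofcontents

\section{Introduction}

The homology theory that categorifies the Jones polynomial \cite{Kh1} has
several extensions to tangles. The one in \cite{Kh2,Kh3} uses complexes of
bimodules over the arc rings $H^n$, and categorifies the invariants in a tensor
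power of the fundamental representation $V$ of $U_q(sl(2))$. The one in
\cite{BN1} uses complexes of surfaces. Chen and Khovanov \cite{CK}, and
independently Stroppel \cite{St}, reached all of $V^{\otimes n}$ by passing to
subquotients $A^{n-k,k}$ of $H^n$; see also \cite{BS}. Write $A^n$ for the
product of these rings over $0\leq k\leq n$. The main theorem of \cite{CK} says
that the complex $\cF(D)$ of graded $(A^m,A^n)$-bimodules built from a diagram
$D$ of an oriented $(m,n)$-tangle is, up to chain homotopy equivalence, an
invariant of the tangle. It comes with an extension to tangle cobordisms,
well-defined up to sign.

The known proofs have two parts. The rings and bimodules are quotients by a
subgroup $I$ that is defined by cases, and one must first show that
multiplication and cobordisms preserve $I$. This is done by following marked
circles through merges and splits, in \cite[Lemma 1]{CK} and in full detail by
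Lawson, Lipshitz and Sarkar \cite[Section 2]{LLS}. One must then treat the
Reidemeister moves. The shortest route we know is that of Beliakova, Putyra and
Wehrli \cite{BPW}, who use the first part to map Bar-Natan's category to
bimodules. Invariance then rests on the explicit chain maps and deformation
retracts of \cite{BN1}, or on simplifying both sides of every move as in
\cite{BN2}.

In this paper the first part is replaced by the formula
$$ I=\ker\omega_L+\ker\omega_R, $$
where $\omega_L$ and $\omega_R$ put a dot on every strand of the left,
respectively right, platform. Dots slide along surfaces, so all the maps in the
theory commute with these two operators and preserve $I$. No surgery has to be
examined. The formula also shows that $A^{n-k,k}$ is the quotient of $H^n$ by
the annihilators of two central elements, and that \emph{every} homomorphism
between the relevant arc ring bimodules descends to the quotients.

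For the second part we cancel identity maps to get the first two Reidemeister
moves, and compute nothing else. An undotted union of discs generates the group
of all morphisms of its degree, and this property survives braiding of the
endpoints. That one fact gives all versions of the third move
(theorem~\ref{thm-tangles}) and all fifteen movie moves
(theorem~\ref{thm-cobordisms}). We need neither invertibility of bimodules, nor
adjunctions, nor the center of $A^{n-k,k}$, nor a separate comparison of signs
for different $k$.

To our knowledge the kernel formula is new. The second part rearranges known
ideas. Dotted surfaces, removal of circles and cancellation are taken from
\cite{BN1,BN2}. Viewing the two sides of the third move as cones goes back to
\cite{Kh1,BN1}, and comparing cones through a rank one group of morphisms is
familiar from braid relations between twist functors \cite{ST}. Khovanov
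\cite{Kh3} handled movie moves by recognizing generators of infinite cyclic
groups, and Bar-Natan \cite[Section 8]{BN1} removed crossings at the boundary
for the same purpose.

Our proofs use the TQFT of a commutative Frobenius algebra, elementary
homological algebra, Reidemeister's theorem and, for cobordisms only, the movie
move theorem. They assume no invariance theorem for any link homology and no
lemma from \cite{CK}.

\section{Arc rings and dotted surfaces}

Let $\cA=\Z[X]/(X^2)$, with $\mo$ in degree $-1$ and $X$ in degree $1$. It is a
Frobenius algebra with
$$ \varepsilon(\mo)=0,\quad \varepsilon(X)=1,\quad
\Delta(\mo)=\mo\otimes X+X\otimes\mo,\quad \Delta(X)=X\otimes X. $$
Denote its TQFT by $\cF$. For a closed $1$-manifold $C$, the group $\cF(C)$ has
a basis of labellings of the circles of $C$ by $\mo$ and $X$. Cobordisms may
carry dots. A dot acts as multiplication by $X$ and can be moved freely within
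its component. A cobordism $S$ with $j$ dots induces a map of degree
$2j-\chi(S)$. We write $\{i\}$ for raising the grading by $i$.

If $a$ is a crossingless matching and $W(a)$ its reflection, the
\emph{contraction} is the cobordism from $aW(a)$ to vertical lines that has one
saddle for each arc of $a$. Contractions define the multiplication in the arc
ring
$$ H^n=\bigoplus_{a,b}\cF(W(b)a)\{n\}, $$
where $a,b$ run over crossingless matchings of $2n$ points. The labelling of
$W(a)a$ by $\mo$'s is an idempotent $1_a$, and these idempotents sum to the unit.

Fix a disc $U$ with $2r$ points on its boundary. A flat tangle in $U$ consists
of disjoint arcs and circles with these endpoints. Let $S\subset U\times[0,1]$
be a dotted surface between flat tangles $a$ and $b$, vertical over the
endpoints. Viewed as a cobordism out of the empty set, it gives a vector in
$\cF(\partial S)$. Define $\Hom(a,b)$ to be the group of integer combinations of
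such surfaces, where combinations with the same vector are identified. The
circles of $\partial S\cong a\cup b$ bound disjoint discs in the ball
$U\times[0,1]$, and dotting these discs gives every labelling. Thus
\begin{equation}\label{eq-hom}
\Hom(a,b)=\cF(a\cup b)\{r\},
\end{equation}
where the shift gives an undotted surface $S$ the degree $r-\chi(S)$.

If $S$ is part of a larger surface, the vector or linear map which $\cF$ assigns
to the larger surface depends on $S$ only through its vector, and does so
linearly: cut along a curve system parallel to $\partial S$. So morphisms can be
composed, and can be glued into larger pictures. Allowing formal grading shifts
and finite direct sums, we get an additive category $\cC(U)$.

An innermost circle can be removed from a flat tangle:
\begin{equation}\label{eq-circle}
a\sqcup\bigcirc\;\cong\; a\{-1\}\oplus a\{1\}.
\end{equation}
The inclusions of the two summands are the birth and the dotted birth, and the
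projections are the dotted death and the death. The required identities hold
because they hold in $\cA=\Z\mo\oplus\Z X$. A birth or a death cancels a saddle.
Hence \emph{merging the circle into $a$ is the identity on the summand
$a\{-1\}$, and splitting it off $a$ has the identity as its component in
$a\{1\}$.}

\section{Platforms and kernels}

Let $C$ be a closed $1$-manifold with two finite sets of points, $L$ and $R$,
called the left and right \emph{marks}. The subgroup $I(C)\subset\cF(C)$ of Chen
and Khovanov is defined as follows.
\begin{itemize}
\item If some circle has two left marks or two right marks, then $I(C)=\cF(C)$.
\item Otherwise $I(C)$ is spanned by the labellings in which some marked circle
is labelled $X$.
\end{itemize}
Put $Q(C)=\cF(C)/I(C)$. For a point $v\in C$ let $X_v$ be multiplication by $X$
on the circle through $v$, and set
$$ \omega_L=\prod_{v\in L}X_v,\qquad \omega_R=\prod_{v\in R}X_v. $$

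\begin{lemma}\label{lemma-kernel}
$I(C)=\ker\omega_L+\ker\omega_R$.
\end{lemma}
\emph{Proof:} If a circle has two left marks, then $\omega_L=0$ since $X^2=0$.
Otherwise $\omega_L$ kills the labellings with $X$ on a circle that meets $L$,
and sends the remaining labellings to distinct labellings, so the former span its
kernel. The same holds for $\omega_R$. $\square$

\section{Bimodules of flat tangles}

Consider $p+n+q$ points on a line. The first $p$ form the left \emph{platform}
and the last $q$ the right one. A crossingless matching of these points is
\emph{admissible} if no arc has both ends on the same platform. Denote the set
of admissible matchings by $B(p,n,q)$.

Let $T$ be a flat tangle with $m$ top and $n$ bottom endpoints. Form $\oT$ by
adding $p$ vertical lines on the left, each with a left mark, and $q$ on the
right, each with a right mark. Define
\begin{equation}\label{eq-bimodule}
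\cF_{p,q}(T)=\bigoplus_{c\in B(p,m,q),\ b\in B(p,n,q)}
Q\bigl(W(c)\oT b\bigr)\Bigl\{\frac{p+n+q}{2}\Bigr\}.
\end{equation}
The term indexed by $c,b$ would vanish if either matching were not admissible.

For $p+q\geq m,n$ this group depends only on $p-q$. Indeed, in a matching from
$B(p+1,n,q+1)$ some arc joins the two platforms, as they contain more than $n$
points. By planarity and admissibility the outermost points are then joined to
each other. Deleting that arc is a bijection onto $B(p,n,q)$. Doing so in both
$b$ and $c$ removes from $W(c)\oT b$ a circle with one mark on each side. This
circle can only be labelled $\mo$, and its degree $-1$ is offset by the shift in
(\ref{eq-bimodule}). It will not affect the products and maps below, since
$\mo^2=\mo$.

We therefore always take $p+q$ large, and let $\cF(T)$ be the direct sum of the
groups $\cF_{p,q}(T)$ over all values of $p-q$ of the same parity as $n$. There
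are no admissible matchings when $|p-q|>n$, so only the values $p-q=n-2k$ with
$0\leq k\leq n$ can contribute. When $T$ consists of $n$ vertical lines, we write
$A^n$ for $\cF(T)$ and $A^{n-k,k}$ for its summand $\cF_{n-k,k}(T)$.

\begin{prop}\label{prop-functor}
Contractions induce associative grading-preserving products
$\cF(T_2)\otimes\cF(T_1)\to\cF(T_2T_1)$, which make $A^n$ a graded ring and
$\cF(T)$ a graded $(A^m,A^n)$-bimodule. Dotted surfaces between flat tangles
induce bimodule homomorphisms that commute with these products. In particular,
$\cF$ is an additive grading-preserving functor from $\cC(U)$ to
$(A^m,A^n)$-bimodules, where $U$ is a rectangle with $m$ top and $n$ bottom
endpoints.
\end{prop}
\emph{Proof:} Products of summands with different values of $p-q$, or with
different middle matchings, are zero by definition. Otherwise we use the
contraction
$$ \cF\bigl(W(c)\oT_2b\bigr)\otimes\cF\bigl(W(b)\oT_1a\bigr)\lra
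\cF\bigl(W(c)\oT_2\oT_1a\bigr). $$
Corresponding marks on these three $1$-manifolds lie on the same component of the
cobordism. Likewise, a surface $S$ between flat tangles is extended by the
identity over the marked lines. Sliding dots, we get
\begin{equation}\label{eq-slide}
\omega(uv)=\omega(u)\,v=u\,\omega(v),\qquad \omega\,\cF(S)=\cF(S)\,\omega
\end{equation}
for $\omega=\omega_L$ and $\omega=\omega_R$. By lemma~\ref{lemma-kernel}, a
product with a factor in $I$ lies in $I$, and $\cF(S)$ preserves $I$. So all the
maps descend to $Q$.

The remaining assertions hold before taking quotients. Cobordisms in disjoint
places commute, and capping the circles of $W(b)b$ with discs turns a contraction
into an identity cobordism, so $1_b$ acts as a unit. The contraction has one
saddle for each arc of $b$, which is the shift of $\cF(T_2)$ in
(\ref{eq-bimodule}). $\square$
\vspace{0.1in}

These are the rings and bimodules of \cite{CK}, where $p+q=\max(m,n)$. Two
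conventions there call for comment.
\begin{itemize}
\item The shift in \cite{CK} is $\{n\}$. Ours exceeds it by
$\max(0,\frac{m-n}{2})$, a constant that has no effect on invariance. An
adjustment is needed for products to preserve the grading, as noted in
\cite[Section 5.5]{BPW}.

\item For bimodules, the first clause in the definition of $I$ is worded in terms
of arcs. Erase the marked lines from $W(c)\oT b$, leaving circles and arcs that
end on four platforms. The clause is to apply if an arc has both ends on one
platform. This is equivalent to our wording \cite[Section 2.4]{LLS}, as a count
shows. Such an arc lies on a circle with two marks on one side. Suppose there is
no such arc. The upper and lower platforms have equal sizes, so as many arcs run
from upper left to lower right as from lower left to upper right. Arcs of these
two kinds would cross, so there are none. The other arcs form four parallel
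families, which the lines close into circles with at most one mark on each side.
\end{itemize}

\noindent\emph{Remark:} By (\ref{eq-slide}), $\omega_L$ and $\omega_R$ are
multiplications by the central elements $\sum_c\omega_L(1_c)$ and
$\sum_c\omega_R(1_c)$ of an arc ring. Hence $\cF_{p,q}(T)$ is the quotient of the
whole arc ring bimodule of $\oT$ by the kernels of these elements, and all
homomorphisms and homotopies between such bimodules descend. This already reduces
theorem~\ref{thm-tangles} below to the invariance theorem of \cite{Kh2}. We give
a direct proof instead.

\section{Tangles and complexes of bimodules}

Let $\cK(U)$ be the homotopy category of bounded complexes over $\cC(U)$, with
grading-preserving differentials. Its morphisms preserve the cohomological
degree. We allow them to have any internal degree, but isomorphisms are
understood to have degree $0$.

A diagram $D$ in $U$ has a complex $\br{D}\in\cK(U)$. If $D$ is flat, it is $D$
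itself in cohomological degree $0$. If $D_0$ and $D_1$ are the two smoothings of
$D$ at a crossing, it is the total complex of the saddle map
\begin{equation}\label{eq-cone}
\br{D_0}\lra\br{D_1}\{-1\}.
\end{equation}
Thus $\br{D}$ is a tensor product of two-term complexes, one per crossing, and
the order of the crossings is immaterial. For an oriented diagram with $x$
negative and $y$ positive crossings put
$$ \nbr{D}=\br{D}[x]\{2x-y\}, $$
where $[x]$ lowers cohomological degrees by $x$. The oriented smoothing is the
$0$-smoothing at a positive crossing and the $1$-smoothing at a negative one. The
complex of bimodules $\cF(D)$ of \cite{CK} is the image of $\nbr{D}$ under the
functor of proposition~\ref{prop-functor}.

Suppose that $U$ lies in a larger disc $U'$, and fix a diagram between the two
boundaries. Gluing on its smoothings and saddles, and taking total complexes, is a
functor $\cK(U)\to\cK(U')$. It takes the complex of a diagram in $U$ to that of
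the glued diagram. So isomorphisms, and equalities between morphisms, can be
established in a small disc.

\begin{lemma}\label{lemma-r12}
If $D$ and $D'$ differ by a first or second Reidemeister move, then
$\nbr{D}\cong\nbr{D'}$.
\end{lemma}
\emph{Proof:} Let $a$ be an arc, $t$ the two parallel arcs in the second move,
and $e$ the other matching of their endpoints. After removing the circle by
(\ref{eq-circle}), the complexes of a positive curl, of a negative curl, and of
the two-crossing side of the second move are
\begin{gather*}
\underline{a\{-2\}\oplus a}\lra a\{-2\},\qquad\qquad
a\{2\}\lra\underline{a\oplus a\{2\}},\\
e\{1\}\lra\underline{e\{1\}\oplus t\oplus e\{-1\}}\lra e\{-1\},
\end{gather*}
with cohomological degree $0$ underlined. By the statement following
(\ref{eq-circle}), each component of a differential between two equal summands is
$\pm\mathrm{Id}$. Row and column operations split off such a pair of summands as a
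contractible complex, and the neighbouring differentials are simply restricted to
the remaining summands. What is left is $a$, $a$ and $t$, respectively. $\square$
\vspace{0.1in}

A \emph{twist} attaches one crossing to two neighbouring endpoints, in a collar of
$U$. It defines a functor $\cK(U)\to\cK(U)$. This functor is an equivalence: by
lemma~\ref{lemma-r12}, applied in the collar, the opposite twist inverts it up to
a shift.

Call a homogeneous morphism $f$ in $\cK(U)$ \emph{rigid} if the morphisms with the
same source, target and degree form an infinite cyclic group generated by $f$.
Two rigid morphisms with the same source, target and degree are equal up to sign.

\begin{lemma}\label{lemma-rigid}
An undotted surface whose components are discs is rigid. Rigidity is preserved by
twists, by shifts, and by composition with isomorphisms.
\end{lemma}
\emph{Proof:} The vector of such a surface is $\mo\otimes\dots\otimes\mo$, which
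generates the lowest degree part of (\ref{eq-hom}). Equivalences of categories,
and composition with isomorphisms, induce isomorphisms between groups of
morphisms. $\square$
\vspace{0.1in}

In particular, a saddle between two crossingless matchings is rigid, and stays so
after twists.

\begin{theorem}\label{thm-tangles}
Let $D$ and $D'$ be two diagrams of the same oriented $(m,n)$-tangle. Then
$\cF(D)$ and $\cF(D')$ are chain homotopy equivalent as complexes of graded
$(A^m,A^n)$-bimodules.
\end{theorem}
\emph{Proof:} By proposition~\ref{prop-functor} it is enough to show that
$\nbr{D}\cong\nbr{D'}$. A planar isotopy gives an isomorphism through the surfaces
it traces. By Reidemeister's theorem and lemma~\ref{lemma-r12}, we may assume that
$D$ and $D'$ are the two sides of a third move, in a disc with six endpoints. They
have the same $x$ and $y$, so we compare $\br{D}$ and $\br{D'}$.

In any third move the top strand passes across the crossing of the other two
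strands. Smooth that crossing. By (\ref{eq-cone}), $\br{D}$ and $\br{D'}$ are, up
to the same shift, the cones of the saddle maps
$$ f:\br{D_0}\lra\br{D_1}\{-1\},\qquad f':\br{D'_0}\lra\br{D'_1}\{-1\}. $$
Each of the two crossings on the top strand has two neighbouring legs that run
straight to the boundary. So $f$ and $f'$ are each obtained by two twists from a
saddle between crossingless matchings, and are rigid.

For one value of $i$ the diagrams $D_i$ and $D'_i$ are planar isotopic. For the
other, a second Reidemeister move turns each of them into the same three disjoint
arcs. In both cases there is an isomorphism $u_i:\br{D_i}\to\br{D'_i}$. The
morphisms $u_1f$ and $f'u_0$ are rigid, so $u_1f=\pm f'u_0$. Changing the sign of
$u_1$ if necessary, we see that $f$ and $f'$ are isomorphic arrows of the
homotopy category $\cK(U)$. Their cones are therefore isomorphic. $\square$

\section{Tangle cobordisms}

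We first check that composition of tangles goes to the tensor product.

\begin{prop}\label{prop-tensor}
For a flat $(m,s)$-tangle $T_2$ and a flat $(s,n)$-tangle $T_1$, the product of
proposition~\ref{prop-functor} is an isomorphism of graded bimodules
$$ \cF(T_2)\otimes_{A^s}\cF(T_1)\cong\cF(T_2T_1). $$
\end{prop}
\emph{Proof:} Fix $p$ and $q$, and ignore gradings. For a flat tangle $e$ with
$p+s+q$ top endpoints and no bottom ones, let $P(e)=\bigoplus_b Q(W(b)e)$, with
marks at the platforms. As in proposition~\ref{prop-functor}, contraction gives a
map
$$ \cF(T_2)\otimes_{A^s}P(e)\lra\bigoplus_c Q\bigl(W(c)\oT_2\,e\bigr), $$
natural in $e$ with respect to dotted surfaces. We claim that it is bijective. By
(\ref{eq-circle}) we may assume that $e$ has no circles. If $e$ is not admissible,
both sides vanish. If it is, then $P(e)=A^s1_e$, and the map is the canonical
isomorphism $\cF(T_2)\otimes_{A^s}A^s1_e\to\cF(T_2)1_e$. Now take $e=\oT_1a$ and
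sum over $a$. $\square$
\vspace{0.1in}

These isomorphisms are associative and commute with surfaces, so they extend to
the complexes of arbitrary diagrams.

An oriented tangle cobordism $S$ is presented by a movie. This is a sequence of
diagrams related by planar isotopies and by \emph{events}: Reidemeister moves,
births, deaths and saddles. To an isotopy, birth, death or saddle we assign its
surface. To a Reidemeister move in a disc $U$ we assign any isomorphism in $\cK(U)$
between the complexes of its two sides. Composing these morphisms and applying
proposition~\ref{prop-functor}, we get a homomorphism $\cF(S)$ of degree
$\frac{m+n}{2}-\chi(S)$.

The choices affect only the sign. A braid diagram is obtained from parallel arcs
by twists, so its identity morphism is rigid. By lemma~\ref{lemma-rigid},
\begin{itemize}
\item[$(*)$] any isomorphism between complexes isomorphic to that of a braid
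diagram is rigid.
\end{itemize}
One side of each Reidemeister move is a braid diagram on at most three strands, so
$(*)$ applies.

We use the movie move theorem of Carter and Saito \cite{CS} (see also
\cite{CRS,BL}), with the numbering of \cite[Section 8]{BN1}. Two movies present
cobordisms that are isotopic rel boundary if and only if they are related by
planar isotopies, by exchanging events in disjoint discs, and by the following
moves in a disc, taken with all reflections, reversals of time, and consistent
choices of crossings and orientations.
\begin{itemize}
\item Moves 1--10. The only events are Reidemeister moves, and one of the frames
is a braid diagram.
\item Move 11. A birth followed by a saddle that joins the new circle to an arc is
replaced by the constant movie of the arc.
\item Moves 12 and 14. Each side is a birth, in the empty diagram or next to a
single arc, followed by a Reidemeister move.
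\item Moves 13 and 15. Each side starts from two, respectively three, disjoint
arcs, and consists of a first, respectively second, Reidemeister move followed by
a saddle. At the time of the saddle, each crossing has two neighbouring legs that
run straight to the boundary, and untwisting them leaves a saddle between
crossingless matchings.
\end{itemize}

\begin{theorem}\label{thm-cobordisms}
Up to chain homotopy and one overall sign, common to all platform sizes, $\cF(S)$
depends only on the isotopy class of $S$ rel boundary. Tensoring with the
complexes $\cF(D)$ and the maps $\pm\cF(S)$ defines a projective $2$-functor on
oriented tangle cobordisms. It takes $n$ endpoints to the homotopy category of
complexes of graded $A^n$-modules, tangles to exact functors, and cobordisms to
natural transformations up to sign.
\end{theorem}
\emph{Proof:} Carrying an event along a planar isotopy replaces its surface by an
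isotopic one, or its Reidemeister isomorphism by another one, which is the same up
to sign. Events in disjoint discs act on different tensor factors and commute.

The two sides of a movie move have the same source, target and degree, so it
suffices to see that both are rigid. For moves 1--10 this is $(*)$. In moves
11--15 each side is obtained from an undotted union of discs by twists, shifts and
composition with isomorphisms, and lemma~\ref{lemma-rigid} applies.

All these equalities hold in $\cK(U)$, before platforms are chosen. The sign is
therefore the same for every $k$. Composition of cobordisms is respected by
construction, the identity tangle goes to $A^n$, and composition of tangles is
respected by proposition~\ref{prop-tensor}. $\square$
\vspace{0.1in}

\noindent\emph{Remark:} The maps $\pm\cF(S)$ are those of \cite{CK}. Both are
induced from maps of arc ring bimodules, where the isomorphism assigned to a
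Reidemeister move is also unique up to sign and homotopy \cite[Section 4]{Kh3}.

\begin{thebibliography}{10}

\bibitem{BL}
J.~Baez and L.~Langford,
\newblock Higher-dimensional algebra IV: 2-tangles,
\emph{Adv. Math.} 180 (2003), 705--764.

\bibitem{BN1}
D.~Bar-Natan,
\newblock Khovanov's homology for tangles and cobordisms,
\emph{Geom. Topol.} 9 (2005), 1443--1499, \emph{math/0410495.}

\bibitem{BN2}
D.~Bar-Natan,
\newblock Fast Khovanov homology computations,
\emph{J. Knot Theory Ramifications} 16 (2007), 243--255, \emph{math/0606318.}

\bibitem{BPW}
A.~Beliakova, K.~Putyra and S.~Wehrli,
\newblock Quantum link homology via trace functor I,
\emph{Invent. Math.} 215 (2019), 383--492, \emph{arXiv:1605.03523.}

\bibitem{BS}
J.~Brundan and C.~Stroppel,
\newblock Highest weight categories arising from Khovanov's diagram algebra I:
cellularity, \emph{Mosc. Math. J.} 11 (2011), 685--722; II: Koszulity,
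\emph{Transform. Groups} 15 (2010), 1--45.

\bibitem{CRS}
J.~S.~Carter, J.~Rieger and M.~Saito,
\newblock A combinatorial description of knotted surfaces and their isotopies,
\emph{Adv. Math.} 127 (1997), 1--51.

\bibitem{CS}
J.~S.~Carter and M.~Saito,
\newblock Reidemeister moves for surface isotopies and their interpretation as
moves to movies, \emph{J. Knot Theory Ramifications} 2 (1993), 251--284.

\bibitem{CK}
Y.~Chen and M.~Khovanov,
\newblock An invariant of tangle cobordisms via subquotients of arc rings,
\emph{Fund. Math.} 225 (2014), 23--44, \emph{math/0610054.}

\bibitem{Kh1}
M.~Khovanov,
\newblock A categorification of the Jones polynomial,
\emph{Duke Math. J.} 101 (2000), 359--426, \emph{math/9908171.}

\bibitem{Kh2}
M.~Khovanov,
\newblock A functor-valued invariant of tangles,
\emph{Algebr. Geom. Topol.} 2 (2002), 665--741, \emph{math/0103190.}

\bibitem{Kh3}
M.~Khovanov,
\newblock An invariant of tangle cobordisms,
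\emph{Trans. Amer. Math. Soc.} 358 (2006), 315--327, \emph{math/0207264.}

\bibitem{LLS}
T.~Lawson, R.~Lipshitz and S.~Sarkar,
\newblock Chen--Khovanov spectra for tangles, \emph{arXiv:1909.12994.}

\bibitem{ST}
P.~Seidel and R.~Thomas,
\newblock Braid group actions on derived categories of coherent sheaves,
\emph{Duke Math. J.} 108 (2001), 37--108.

\bibitem{St}
C.~Stroppel,
\newblock Parabolic category $\mathcal{O}$, perverse sheaves on Grassmannians,
Springer fibres and Khovanov homology,
\emph{Compos. Math.} 145 (2009), 954--992, \emph{math/0608234.}

\end{thebibliography}
\end{document}
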